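\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tq}{\tilde{q}}
\newcommand{\tl}{\tilde{\lambda}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\re}{Re}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmfos}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{$K$-theory of moduli spaces of sheaves and cubic growth in the rank}
\author{Claude}
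\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the cohomology of the sheaves of differential forms on the moduli space of framed rank $r$ sheaves on $\mathbb{P}^2$ has weight spaces of dimension at least $e^{cr^3}$, with second Chern class and degree of order $r^3$. More generally, the $K$-theoretic Nekrasov partition function with adjoint mass has coefficients of size $\exp(c\sqrt{r^3n})$ in degree $O(\sqrt{r^3n})$, at instanton numbers $n$ of every order of magnitude from $r^3$ on. This is the rate predicted by the $r^3$ law for M5-branes and by the entropy of black holes in $AdS_7$. The proof uses vertex operators to restrict the partition function to curves on which it is a finite sum of theta functions, and finds a pole of order about $r^3/384$ at a cusp.
\end{abstract}

\section{Introduction}

Write $\cM_{r,n}$ for the moduli space of torsion-free sheaves on $\mathbb{P}^2$ of rank $r$ and second Chern class $n$, framed along a line \cite{Nak,NY}. It is smooth and symplectic of dimension $2rn$. It carries an action of a torus with coordinates $z_1,z_2,w_1,\dots,w_r$, where $z_1,z_2$ are the weights of the coordinate functions on $\C^2$, and the $w_a$ act on the framing. The \emph{degree} of a weight $\omega=z_1^{a_1}z_2^{a_2}w^\kappa$ is $a_1+a_2$. The weight spaces in the cohomology of an equivariant bundle are finite-dimensional, so we may set
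\[\chi_{r,n}(p,\omega)=\sum_j(-1)^j\dim H^j(\cM_{r,n},\wedge^pT^*)_\omega .\]
These integers are the coefficients of the $K$-theoretic partition function with adjoint mass $u$,
\begin{equation}\label{Zdef}
Z=\sum_{n\geq0}q^nZ_n,\qquad Z_n=\sum_{p,\omega}(-1)^pu^{p-rn}\,\chi_{r,n}(p,\omega)\,\omega .
\end{equation}
When $r=1$, $Z$ is an infinite product \cite{CNO,RW}. Our main theorem shows that in large rank it is far bigger than $r$ copies of this product.

\begin{thma}
Fix $0<c<\pi/\sqrt{24}$. There is a constant $C$ such that for all $r\geq C$ and $n_0\geq Cr^3$, there exist $n\in[n_0,Cn_0]$, an integer $p$, and a weight $\omega$ satisfying
\begin{itemize}
\item[a.] $\deg\omega+|p-rn|\leq C\sqrt{r^3n}$,
\item[b.] $|\chi_{r,n}(p,\omega)|\geq\exp\big(c\sqrt{r^3n}\big)$.
\end{itemize}
\end{thma}

In particular, $\bigoplus_jH^j(\cM_{r,n},\wedge^pT^*)_\omega$ has dimension at least $e^{r^3}$ for some $n$ and $\deg\omega$ that are $O(r^3)$. The familiar classes do not account for this. In the same range the total Betti number of $\cM_{r,n}$ is $\exp O(r^2)$, and the invariant functions of the ADHM data span a space of dimension $\exp O(r^{8/3})$.

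We actually prove that the large coefficients survive the substitution $u=z_2^{-3}$. For the resulting series we also prove the upper bound $\exp O(\sqrt{r^3n})$ in the same range of weights, so for that series the power $r^3$ is exact. These are theorems \ref{upper} and \ref{lower}.

\subsection{}
Carlsson \cite{C} names the partition function with mass as a central intended application of his vertex operator formula on $\cM_{r,n}$, and asks how the rank one calculus of \cite{CO,CNO}, with its modular properties, extends to higher rank. The basic physical expectation about higher rank is that $r$ M5-branes have on the order of $r^3$ degrees of freedom \cite{KT}. Quantum mechanics on $\cM_{r,n}$ is a proposed definition of the theory on these branes \cite{ABS}, and $Z_n$ is its index.

Dorey, Mouland and Zhao \cite{DMZ} made this expectation quantitative. They found a supersymmetric black hole whose charges correspond to $p=rn$, $a_1=a_2=L/2$, and whose entropy is
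\begin{equation}\label{BH}
2\pi\sqrt{\frac{r^3n}{12}}\left(\sqrt{1+\sqrt{1+\frac{6L^2}{r^3n}}}-\sqrt2\right).
\end{equation}
They argued that \eqref{BH} is the logarithm of the coefficients of $Z$ when $L$ is of order $\sqrt{r^3n}$. Their argument, like those of Kim, Lee and Nahmgoong \cite{KN,LN}, applies a modular transformation to the M-string expansion \cite{HIKLV} of $Z$. It assumes that two different expansions represent the same analytic function, and that a certain saddle point dominates. Dorey and Zhao \cite{DZ} proved an asymptotic formula for $r=1$, starting from the infinite product. For the related index on $S^1\times S^5$, cubic growth is a conjecture in the recent work of Bullimore and Mouland \cite{BM}. The rigorous analytic results that we know of for general $r$, such as \cite{LF}, concern the radius of convergence.

Theorem A shows that the coefficients reach the order of magnitude of \eqref{BH}, in the range of degrees where it was predicted, uniformly in $r$ and $n$. We do not obtain the function \eqref{BH} itself. We also do not project to $SL_r$-invariants as in \cite{DMZ}, or prove the conjecture of \cite{BM}.

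The idea of combining the M-string expansion with modularity comes from the physics papers above. The expansion follows as a formal identity from a theorem of Fukuda, Ohkubo and Shiraishi, recalled in section \ref{prelim}. The difficulty is to draw analytic conclusions from a formal identity, and to rule out cancellation. We do this by restricting to the curves
\[C_1:\ u=z_1=-z_2^{-1},\qquad C_3:\ u=z_1=z_2^{-3},\]
on which the expansion is a finite sum. They meet at $z_1=z_2=u=\sqrt{-1}$.

On $C_1$, a single chain of staircase partitions dominates one coefficient as $q=e^{-\beta}\to1$, and gives growth of about $\exp(\pi^2r^3/96\beta)$. This exponent is the value at the meeting point of the free energy $-r^3\Delta_1^2\Delta_2^2/(24\epsilon_1\epsilon_2\beta)$ of \cite{DMZ}, with $\Delta_j=-\epsilon_j=\pi\sqrt{-1}/2$. In section \ref{hilb} we prove this, and transfer it to $C_3$ using the fact that the logarithm of the expansion has only simple poles.

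The advantage of $C_3$ is that it lies in the hypersurface $u=z_2^{-3}$. There the series \eqref{Zdef} continues to converge when $z_2$ crosses the unit circle, and on the far side the fixed point formula can be estimated term by term. This lets us return from values of $Z$ to its coefficients, which we do in section \ref{sheaves}.

\section{Preliminaries}\label{prelim}

We use plethystic notation as in \cite{C}. Thus $f_k$ is the result of raising every variable in $f$ to the $k$th power, $\overline f=f_{-1}$, and $\Omega(f)=\exp\sum_{k\geq1}f_k/k$. On Laurent polynomials, $\Omega(\sum\pm x)=\prod(1-x)^{\mp1}$. Plethystic operations are always performed before any variable is specialized. Put
\[\hbar=z_1z_2,\qquad M=(1-z_1)(1-z_2),\qquad M'=u^{-1}(1-u)(1-u\hbar).\]
For a partition $\lambda$ with transpose $\lambda'$, let $U_\lambda=\sum z_1^{j-1}z_2^{i-1}$, summed over the boxes $(i,j)$ with $j\leq\lambda_i$, and let $D_\lambda=1-MU_\lambda$. Define
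\begin{equation}\label{Ndef}
N_{\lambda,\mu}=\hbar\,\frac{1-D_\lambda\overline{D_\mu}}{M}=\hbar U_\lambda+\overline{U_\mu}-MU_\lambda\overline{U_\mu}.
\end{equation}
Then $\hbar\overline{N_{\lambda,\mu}}=N_{\mu,\lambda}$, and transposing both partitions exchanges $z_1$ with $z_2$. The arm and leg formula \cite{NY} reads
\begin{equation}\label{armleg}
N_{\lambda,\mu}=\sum_{(i,j)\in\lambda}z_1^{\lambda_i-j+1}z_2^{i-\mu'_j}+\sum_{(i,j)\in\mu}z_1^{j-\mu_i}z_2^{\lambda'_j-i+1}.
\end{equation}

The fixed points of $\cM_{r,n}$ are the tuples $\tl=(\lambda^1,\dots,\lambda^r)$ of total size $n$, and the cotangent character at $\tl$ is $\sum_{a,b}w_aw_b^{-1}N_{\lambda^a,\lambda^b}$. Its weights form $rn$ pairs $\{x,\hbar/x\}$. Localization \cite{NY} gives the identity of rational functions
\begin{equation}\label{loc}
Z_n=\sum_{|\tl|=n}Z_{\tl},\qquad Z_{\tl}=\prod_{\{x,\hbar/x\}}\phi(x),\qquad\phi(x)=1+\frac{M'}{(1-x)(1-\hbar/x)}.
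\end{equation}
We have $M'=u^{-1}-1-\hbar+u\hbar$, and the factor multiplying it in $\phi$ has no pole along $z_1=0$ or $z_2=0$. Therefore
\begin{equation}\label{support}
\chi_{r,n}(p,z_1^{a_1}z_2^{a_2}w^\kappa)\neq0\quad\Longrightarrow\quad a_1,a_2\geq\max(0,p-rn).
\end{equation}

A \emph{chain} is a sequence of partitions $\nu=(\nu^0,\dots,\nu^r)$ with $\nu^0=\nu^r=\emptyset$. Its \emph{size} is the vector $k=k(\nu)$ with entries $k_m=|\nu^m|$. Let $|k|=\sum k_m$, $Q_m=w_{m+1}/w_m$, $Q^k=\prod_{m=1}^{r-1}Q_m^{k_m}$, and
\[\cN_\nu=u\sum_{m=0}^{r-1}N_{\nu^m,\nu^{m+1}},\qquad\cD_\nu=\sum_{m=1}^{r-1}N_{\nu^m,\nu^m}.\]
Each of these is a sum of $2|k|$ weights. With $\theta(x;q)=\prod_{j\geq0}(1-q^jx)(1-q^{j+1}/x)$, define
\begin{equation}\label{Edef}
E_k=u^{-|k|}\sum_{k(\nu)=k}\frac{\prod_{x\in\cN_\nu}\theta(x;q)}{\prod_{x\in\cD_\nu}\theta(x;q)},\qquad P=\sum_kE_kQ^k .
\end{equation}
The $E_k$ are the M-string elliptic genera of \cite{HIKLV}. They are Euler characteristics on $\prod_m\Hilb_{k_m}\C^2$.

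On the ring $\Lambda$ of symmetric functions, let $\Gamma_-(f)$ be multiplication by $\Omega(fp_1)$, and let $\Gamma_+(f)$ be the homomorphism $p_j\mapsto p_j+f_j$. Then $\Gamma_+(g)\Gamma_-(f)=\Omega(fg)\Gamma_-(f)\Gamma_+(g)$, and
\begin{equation}\label{trace}
\Tr_\Lambda q^{\deg}\,\Gamma_-(f)\Gamma_+(g)=\Omega\Big(\frac{q}{1-q}(1+fg)\Big).
\end{equation}
The normally ordered product of the two intertwiners of Awata, Feigin and Shiraishi \cite{AFS} is
\[V_{\lambda,\mu}=\Gamma_-\Big(\frac{D_\mu-uD_\lambda}{M}\Big)\,\Gamma_+\big(u^{-1}\overline{D_\lambda}-\hbar\overline{D_\mu}\big).\]
By the theorem of Carlsson, Nekrasov and Okounkov \cite{CNO}, $V_{\emptyset,\emptyset}$ is the Ext operator, whose matrix elements between suitably normalized Macdonald polynomials are $\Omega(-uN_{\lambda,\mu})$. The vacuum expectation of a product of $r$ such operators gives the known identity
\[\Pi:=P\big|_{q=0}=\prod_{a<b}\Omega\Big(\frac{w_b}{w_a}\frac{M'}{M}\Big).\]

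\begin{thmfos}[Fukuda, Ohkubo and Shiraishi]
Let
\[\cT=\Pi^{-1}\sum_\nu u^{-|k(\nu)|}Q^{k(\nu)}\,\Omega(\cD_\nu-\cN_\nu)\bigotimes_{m=0}^{r-1}V_{\nu^m,\nu^{m+1}}.\]
After extending scalars, $\Lambda^{\otimes r}$ has a basis indexed by the tuples $\tl$, with the vector at $\tl$ homogeneous of degree $|\tl|$, in which the diagonal entries of $\cT$ are the $Z_{\tl}$.
\end{thmfos}

This is \cite[theorems 1.2 and 5.11]{FOS1}, in the case where the two vectors of spectral parameters are proportional; see also \cite[section 2]{FOS2}. The basis consists of the generalized Macdonald functions. Their $(q,t)$ is our $(z_1,z_2^{-1})$, and $\cT$ is their $\cT^V$ normalized on the vacuum, up to reordering the tensor factors and conjugating each by a grading operator.

Following \cite{FOS2}, we take the trace of $q^{\deg}\cT$. For $V_{\lambda,\mu}$, the product $fg$ in \eqref{trace} is
\[M'/M+\overline{N_{\lambda,\lambda}}+N_{\mu,\mu}-uN_{\lambda,\mu}-\overline{uN_{\lambda,\mu}}\]
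by \eqref{Ndef}. The last four terms complete each factor $1-x$ in $\Omega(\cD_\nu-\cN_\nu)$ to $\theta(x;q)$. This gives the M-string expansion, an identity of formal series in $q$ and the $Q_m$:
\begin{equation}\label{mstring}
\Pi\,Z=\big(Z^{(1)}\big)^rP,\qquad Z^{(1)}=\Omega\Big(\frac{q}{1-q}\Big(1+\frac{M'}{M}\Big)\Big).
\end{equation}

\section{Hilbert schemes}\label{hilb}

Let $r\geq4$, and put
\[r'=2\lfloor r/2\rfloor,\qquad e_r=\frac{r'(r'^2-4)}{384}.\]
Our first theorem produces a large value of one of the $E_k$ on the curve $C_3$.

\begin{thm}\label{large}
For any $H>0$ and $\delta\geq8\pi/H$, there exist $k$ and complex numbers $s,q$, with $|q|=e^{-\beta}$, such that
\[\delta\leq\log|s|\leq2\delta,\qquad\frac{2\pi H}{H^2+256}\leq\beta\leq\frac{2\pi}{H},\]
and the value of $E_k$ at $(z_1,z_2,u)=(s^{-3},s,s^{-3})$ is finite and satisfies
\[\log|E_k|\geq2\pi e_rH-150\,\delta^2r^3/\beta-1.\]
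\end{thm}

Write $\ii=\sqrt{-1}$ and $\ee(x)=e^{2\pi\ii x}$. The proof uses the whole family of curves
\[C_\ell:\quad z_1=u=\ii\,\ee(-\ell\xi),\quad z_2=\ii\,\ee(\xi),\qquad\ell=1,3,5,\dots\]
On $C_\ell$, the weight $z_1^az_2^bu^c$ equals $\ee(d/4+j\xi)$ with $d=a+b+c$ and $j=b-\ell(a+c)$. We call $(d,j)$ its \emph{type}. By \eqref{armleg}, every weight of $\cD_\nu$ has $j\neq0$, so each term of \eqref{Edef} can be restricted to $C_\ell$.

\begin{lem}\label{finite}
The term of $\nu$ vanishes identically on $C_\ell$ unless
\begin{equation}\label{interlace}
\nu^{m+1}_i\leq\nu^m_i+1,\qquad(\nu^m)'_i\leq(\nu^{m+1})'_i+2\ell-1
\end{equation}
for all $m,i$. In that case $\nu^m$ has at most $m$ columns and at most $(2\ell-1)(r-m)$ rows. In particular, $P|_{C_\ell}$ is a polynomial in the $Q_m$.
\end{lem}

\begin{proof}
Let $a\geq0$, and suppose that $\mu_i>\lambda_i+a$ for some $i$. Take the least such $i$, and let $j=\mu_i-a$. Then $\lambda'_j=i-1$, so the box $(i,j)\in\mu$ contributes $z_1^{-a}$ to \eqref{armleg}. Since $u=z_1$ and $\theta(1;q)=0$, the case $a=1$ gives the first condition. On $C_\ell$ we have $\overline{uN_{\lambda,\mu}}=z_2^{2\ell-1}N_{\mu,\lambda}$, so the transposed argument gives the second.
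\end{proof}

We now move to the cusp $q=1$. Let $q=\ee(\tau)$, $\sigma=-1/\tau$, $\tq=\ee(\sigma)$, and $\vartheta(x|\tau)=\ee(-x/2)\,\theta(\ee(x);q)$. Recall that $\vartheta(x+1|\tau)=-\vartheta(x|\tau)$, and that Jacobi's transformation has the form
\[\vartheta(x|\tau)=A(\tau)\,\ee(\sigma x^2/2)\,\vartheta(\sigma x|\sigma),\qquad|A(\tau)|=|\tq/q|^{1/12}.\]
Let $f$ be the function of period $4$ on $\Z$ with values $0,3,4,3$ at $0,1,2,3$. Put $v=\ee(\sigma\xi/4)$. For $0\leq d\leq3$ we get
\begin{equation}\label{jacobi}
\vartheta(d/4+j\xi|\tau)=A(\tau)\,\ee(j^2\sigma\xi^2/2)\,\tq^{-f(d)/32}\,v^{j(d-2)}\,\theta(\tq^{d/4}v^{4j};\tq).
\end{equation}

By the second expression in \eqref{Ndef}, the product of the weights of $\cN_\nu$ is $u^{2|k|}$ times that of $\cD_\nu$. So we may replace $\theta$ by $\vartheta$ in \eqref{Edef} and drop the factor $u^{-|k|}$. Expanding the same expression to second order shows that
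\[\iota_k:=\sum_{\cN_\nu}j^2-\sum_{\cD_\nu}j^2=2\ell(2\ell-1)|k|-\ell\sum_{m=0}^{r-1}(k_{m+1}-k_m)^2,\]
which depends only on the size of $\nu$. Hence on $C_\ell$,
\begin{equation}\label{dual}
E_k=\ee(\iota_k\sigma\xi^2/2)\,\tilde E_k(v,\tq).
\end{equation}
Here $\tilde E_k$ is a Laurent series in $\tq^{1/32}$. Each of its coefficients is an element of $\Z[v^{\pm1}]$ divided by factors $1-v^j$. If $|v|=1$ and $v$ is not a root of unity, the series converges for $0<|\tq|<1$. The term of $\nu$, if it is not zero, has order $-\cE(\nu)/32$ in $\tq$, where
\[\cE(\nu)=\sum_{\cN_\nu}f(d)-\sum_{\cD_\nu}f(d).\]

\begin{lem}\label{stair}
On $C_1$ there is a $k$ such that $\tilde E_k$ has order $-e_r$ in $\tq$, and its leading coefficient is regular and nonzero at $v=1$.
\end{lem}

\begin{proof}
Setting $k_{r-1}=0$ lowers the rank by one, so we may assume that $r=2h+2$. Let $\nu$ satisfy \eqref{interlace} with $\ell=1$. Let $X(t)$ and $D_m(t)$ be the values of $\cN_\nu-\cD_\nu$ and $D_{\nu^m}$ at $z_1=z_2=u=t$. Since $f(d)=\frac52-2\re\ii^d-\frac12(-1)^d$ and $X(1)=0$,
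\[\cE(\nu)=-2\re X(\ii)-\tfrac12X(-1).\]
The factor $\hbar/M$ in \eqref{Ndef} equals $-\ii/2$ at $t=\ii$, and $1/4$ at $t=-1$. Thus
\begin{align*}
-2\re X(\ii)&=\sum_{m=0}^{r-1}\big(\re\big[D_m(\ii)D_{m+1}(-\ii)\big]-1\big),\\
X(-1)&=\frac18\sum_{m=0}^{r-1}\big((D_m(-1)+D_{m+1}(-1))^2-4\big).
\end{align*}

We describe the left part of the chain by its columns, and the right part by its rows:
\[Y_m=\sum_{j=1}^mt^{(\nu^m)'_j+j-1}\quad(0\leq m\leq h),\qquad W_m=\sum_{j=1}^mt^{\nu^{r-m}_j+j-1}\quad(0\leq m\leq h+2).\]
By lemma \ref{finite}, $D_m=t^m+(1-t)Y_m$ and $D_{r-m}=t^m+(1-t)W_m$. Comparing the two descriptions of $\nu^h$ gives
\begin{equation}\label{junction}
W_{h+2}=Y_h+t^h+t^{h+1}.
\end{equation}
Call each of the $r$ pairs $(Y,Y^+)=(Y_m,Y_{m+1})$ or $(W_m,W_{m+1})$ a \emph{link} of index $m$. For $m<h$ we have
\[\re\big[D_m(\ii)D_{m+1}(-\ii)\big]=2\re\big[Y_m(\ii)Y_{m+1}(-\ii)\big]+g_{m+1}-g_m,\]
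where $g_m=\re[\ii^{1-m}D_m(\ii)]$. These corrections telescope to $\re[\ii^{1-h}D_h(\ii)]$. The corresponding ones for the $W_m$ telescope to $\re[\ii^{-1-h}D_h(\ii)]$, and the two cancel. Therefore
\begin{equation}\label{links}
\begin{split}
-2\re X(\ii)&=\sum_{\rm links}\big(2\re[Y(\ii)Y^+(-\ii)]-1\big),\\
X(-1)&=\frac12\sum_{\rm links}\big((Y(-1)+Y^+(-1))^2-1\big).
\end{split}
\end{equation}

Consider a link of index $m$. Let $e,o$ be the numbers of even and odd exponents in $Y$, let $b=e-o=Y(-1)$, and define $e^+,o^+,b^+$ likewise. Then
\[2\re[Y(\ii)Y^+(-\ii)]\leq2(ee^++oo^+)=m(m+1)+bb^+.\]
As $b^+-b$ is odd, the link contributes at most
\[m(m+1)-\tfrac34-\tfrac14(b^+-b)^2\leq m(m+1)-1\]
to $\cE(\nu)$. Equality holds exactly when
\begin{itemize}
\item[(i)] $(e^+,o^+)$ is $(e+1,o)$ or $(e,o+1)$, and
\item[(ii)] for each parity occurring in $Y$, all exponents of that parity in $Y$ and $Y^+$ are congruent modulo $4$.
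\end{itemize}
Summing over the links,
\begin{equation}\label{maxE}
\cE(\nu)\leq\tfrac23h(h+1)(h+2)=32e_r.
\end{equation}

Define a chain $\nu_*$ as follows. For $m\leq h+1$, let $\nu_*^m$ consist of the first $m$ columns of the staircase $(h,h-1,\dots,1)$, and let $\nu_*^{r-m}$ consist of its first $m$ rows. Then $Y_m=mt^h$, and $W_m=mt^h$ for $m\leq h+1$, while $W_{h+2}=(h+1)t^h+t^{h+1}$. So $\nu_*$ attains \eqref{maxE}. Let $k$ be its size.

We claim that no other chain of size $k$ satisfying \eqref{interlace} attains \eqref{maxE}. Suppose that $\nu$ attains it. By (i) and (ii), the exponents of each $Y^+$ occupy at most one residue class modulo $4$ of each parity, and every class occurring in $Y$ occurs in $Y^+$. By \eqref{junction}, every exponent in every link is then congruent to $h$ or $h+1$. In particular, the exponent $h-1$ never occurs.

The last exponent of $W_{h+2}$ is at least $h+1$, and each exponent is at least the next one minus $1$. Hence all exponents of $W_{h+2}$, and so of $Y_h$, are at least $h$. By \eqref{interlace}, the $j$th exponent of $Y$ is at least the $(j+1)$st exponent of $Y^+$ minus $1$. By descending induction, all exponents in all links are at least $h$. The size of a partition is the sum of its $m$ exponents minus $\binom m2$, so $k(\nu)=k$ forces $\nu=\nu_*$.

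It remains to examine the term of $\nu_*$. After setting $u=z_1$, a weight $z_1^az_2^b$ is identically $1$ on $C_1$ only if $a=b$ is even. Let $(\lambda,\mu)=(\nu_*^m,\nu_*^{m+1})$ with $m\leq h$, and apply \eqref{armleg} to $z_1N_{\lambda,\mu}$. In the first sum, $a\geq2$ and $b\leq0$. In the second, the boxes of $\lambda$ have $a\leq1\leq b$, and the other boxes have $a=1$. So no weight is identically $1$. The case $m>h$ follows by transposition, because $\overline{uN_{\lambda,\mu}}=z_2N_{\mu,\lambda}$ on $C_1$.

The leading coefficient of this term is therefore a signed monomial times a ratio of factors $1-v^{4j}$ with $j\neq0$, one for each weight with $4\mid d$. The number of factors in the numerator minus the number in the denominator is $\frac14(2\re X(\ii)+X(-1))$. By \eqref{links}, the link $(W_{h+1},W_{h+2})$ contributes $-(2h+1)/4$ to this number, and each of the other $2h+1$ links contributes $1/4$. The total is zero, so the coefficient is regular and nonzero at $v=1$.
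\end{proof}

On $C_3$ there are many more chains, and \eqref{maxE} need not hold. We avoid examining them by using the following lemma. It is an instance of the factorization principle in \cite[section 5.3]{O}, and we prove it by passing to a toric surface, in the manner of \cite{GNY}.

\begin{lem}\label{simple}
After setting $u=z_1$, the coefficient of $q^nQ^k$ in $\log P$ is a finite sum $\sum_{m\neq0}g_m/(1-z_2^m)$, with $g_m\in\Q[z_1^{\pm1},z_2^{\pm1}]$.
\end{lem}

\begin{proof}
Before the substitution, write this coefficient as a finite sum $\sum_mu^mL_m(z_1,z_2)$. The surface $\Sigma=\C\times\mathbb{P}^1$ has two fixed points, with cotangent weights $z_1,z_2^{\pm1}$. For $a\in\{0,1\}$, let $\cL$ be the line bundle with weights $u^{-1}$ and $u^{-1}z_2^{-a}$ at these points, where $u$ acts trivially on $\Sigma$. On $\prod_m\Hilb_{k_m}\Sigma$, with universal subschemes $S_m$, let $\cN$ be the dual of the class \cite{CO}
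\[\sum_{m=0}^{r-1}\big(\chi(\cO,\cO_{S_{m+1}}\otimes\cL)+\chi(\cO_{S_m},\cL)-\chi(\cO_{S_m},\cO_{S_{m+1}}\otimes\cL)\big).\]
Consider the Euler characteristic of
\[\bigotimes_m\det\chi\big(\cO_{S_m}\otimes(\cL-\cO)\big)\otimes\wedge_{-1}\cN\otimes\bigotimes_{j\geq1}\Big(\wedge_{-q^j}(\cN+\cN^*)\otimes\Sym_{q^j}(T+T^*)\Big),\]
expanded in $q$ and then as a Laurent series in $u$. Since $\Hilb_{k_m}\Sigma$ is proper over $\Sym^{k_m}\C$, its coefficients lie in $\Q(z_1)[z_2^{\pm1}]$. By localization, the generating function of these Euler characteristics over $k$ is $P(z_1,z_2,u)P(z_1,z_2^{-1},uz_2^a)$. Taking logarithms,
\[L_m(z_1,z_2)+z_2^{am}L_m(z_1,z_2^{-1})\in\Q(z_1)[z_2^{\pm1}].\]

Combining $a=0$ with $a=1$ gives $(1-z_2^m)L_m\in\Q(z_1)[z_2^{\pm1}]$. By symmetry in $z_1,z_2$, the product $(1-z_1^m)(1-z_2^m)L_m$ is a Laurent polynomial. Finally, $P=1$ at $u=1$, because $N_{\emptyset,\mu}=\overline{U_\mu}$ contains the weight $1$ for every nonempty $\mu$. So $\sum_mL_m=0$, and the coefficient at $u=z_1$ is $\sum_{m\neq0}(z_1^m-1)L_m$.
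\end{proof}

\begin{proof}[Proof of theorem \ref{large}]
Put $z_1=u=\ii\,\ee(\xi_1)$ and $z_2=\ii\,\ee(\xi_2)$. By lemma \ref{simple}, $\log P=G(\xi_1,\xi_2)/\xi_2$, where every coefficient of $G$ in $q,Q$ is holomorphic at the origin. On $C_\ell$ we have $(\xi_1,\xi_2)=(-\ell\xi,\xi)$, and $P$ is a finite sum of theta quotients. So it has a leading term $\xi^{-N}R$, with $0\neq R\in\C[[q]][Q]$.

Let $\partial=\sum Q_m\partial/\partial Q_m$. The coefficient of $\xi^{-N-1}$ in $\partial P=P\,\partial\log P$ gives $R\,\partial G(0,0)=0$. As $G$ vanishes at $Q=0$, this means that $G(0,0)=0$. Hence $P|_{C_\ell}$ is regular at $\xi=0$, with value
\[P_\ell=\exp(G_2-\ell G_1),\]
where $G_1,G_2$ are the partial derivatives of $G$ at the origin. Consequently
\begin{equation}\label{mult}
P_3^{\,j}=P_1^{\,j-1}P_{2j+1}\qquad(j\geq1).
\end{equation}

Each $P_\ell$ is a polynomial in $Q$ with constant term $1$, whose coefficients are holomorphic for $|q|<1$. By \eqref{dual} and regularity at $\xi=0$, the coefficients of each series $\tilde E_k$ are regular at $v=1$, and $P_\ell=\sum_k\tilde E_k(1,\tq)Q^k$. Let $\ord P_\ell$ be the least power of $\tq$ in this sum. The order is additive on products, and $\ord P_\ell\leq0$. So \eqref{mult} gives $j\ord P_3\leq(j-1)\ord P_1$ for all $j$. Letting $j\to\infty$ and using lemma \ref{stair},
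\[\ord P_3\leq\ord P_1\leq-e_r.\]

Thus on $C_3$ some $\tilde E_k$ has a leading term $\gamma(v)\tq^{-e}$ with $e\geq e_r$. The function $\gamma$ is a nonzero integral Laurent polynomial divided by factors $1-v^j$. By Jensen's formula, the mean of $\log|\gamma|$ over the unit circle is nonnegative. Choose $v$ on the circle, not a root of unity, with $\log|\gamma(v)|\geq-1$. Cauchy's inequality in the variable $\tq^{1/32}$ gives a point $\sigma$, with imaginary part $H$ and $|\re\sigma|\leq16$, at which
\[\log|\tilde E_k|\geq2\pi e_rH-1.\]
Then $\beta=2\pi H/|\sigma|^2$ lies in the stated interval.

Since $\delta/\beta\geq4$, there is a real $\rho\in[\delta/\beta,2\delta/\beta]$ with $\ee(\rho/4)=v$. Take $\xi=\rho/\sigma$ and $s=\ii\,\ee(\xi)$, so that $\log|s|=\rho\beta$. The first factor in \eqref{dual} has modulus $\exp(\iota_k\rho^2\beta/2)$. Lemma \ref{finite} gives $|k_{m+1}-k_m|\leq5r$, and so $\iota_k\geq-75r^3$. The theorem follows.
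\end{proof}

\section{Moduli spaces of sheaves}\label{sheaves}

We now substitute $u=z_2^{-3}$ in the series \eqref{Zdef}, and write
\begin{equation}\label{spec}
Z_n\big|_{u=z_2^{-3}}=\sum_\alpha\zeta(n,\alpha)\,z_1^{\alpha_1}z_2^{\alpha_2}w^\kappa,\qquad\alpha=(\alpha_1,\alpha_2,\kappa)\in\Z^{r+2}.
\end{equation}
Let $|\alpha|$ and $|\kappa|$ denote the sums of the absolute values of the entries. Throughout this section $S=\sqrt{r^3n}$, and no constant depends on $r$ or $n$.

\begin{lem}\label{conv}
The series \eqref{spec} converges absolutely to the rational function \eqref{loc} whenever $|z_2|\geq1$ and $|z_1z_2^2w_a/w_b|<1$ for all $a,b$.
\end{lem}

\begin{proof}
We use the description of $\cM_{r,n}$ as the quotient by $GL_n$ of the stable solutions of $[B_1,B_2]+IJ=0$ \cite{Nak}. It is projective over $\Spec\mathcal A$, where $\mathcal A$ is the ring of invariants. This ring is generated by the functions $\Tr b$ and the entries of $JbI$, for words $b$ in $B_1,B_2$. If $b$ has bidegree $(i,j)$, these have weights $z_1^iz_2^j$ and $z_1^{i+1}z_2^{j+1}w_a/w_{a'}$.

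Let $F=\Tr B_2^3$. Up to a monomial, \eqref{spec} is the character of the hypercohomology of the equivariant complex $(\wedge^pT^*\otimes z_2^{-3p},\,dF\wedge)$, which is exact away from the critical locus of $F$. Let $\mathcal B$ be the image of $\mathcal A$ in the functions on the reduced critical locus. The hypercohomology has a finite filtration with finitely generated graded $\mathcal B$-modules as quotients. So it suffices to show that $\mathcal B$ is generated by elements of weights $z_1^iz_2^jw_a/w_{a'}$ with $i\geq1$ and $0\leq j\leq2$.

At a critical point there is a Lagrange multiplier $\eta\in\mathfrak{gl}_n$ with
\[[\eta,B_1]=B_2^2,\qquad[\eta,B_2]=0,\qquad\eta I=0,\qquad J\eta=0.\]
Let $\partial$ be the derivation $B_1\mapsto B_2^2$, $B_2\mapsto0$ of the free algebra. Then $\Tr\partial b$ and $J(\partial b)I$ vanish in $\mathcal B$ for every word $b$. In particular $\Tr B_2^j=0$ for $j\geq2$. So $B_2$ is nilpotent, and $\Tr B_2=0$ as well.

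Let $\mathfrak m\subset\mathcal B$ be the ideal of elements of positive degree. By the equation $[B_1,B_2]=-IJ$, reordering the letters of $b$ changes the entries of $JbI$ by elements of $\mathfrak m^2$, and changes $\Tr b$ by entries of matrices $Jb'I$. Thus $\mathfrak m/\mathfrak m^2$ is spanned by the generators with $b=B_1^iB_2^j$. Up to reordering, $\partial(B_1^{i+1}B_2^{j-2})=(i+1)B_1^iB_2^j$, so those with $j\geq2$ may be discarded. The remaining nonzero generators have weights of the required form.
\end{proof}

\begin{thm}\label{upper}
For each $\delta>0$ there is a constant $c_\delta>0$ such that, for all $r$, $n$ and $\alpha$,
\[|\zeta(n,\alpha)|\leq\exp\big(c_\delta S+\delta(3\alpha_1-\alpha_2)-\delta|\alpha|/40\big).\]
In particular, $|\zeta(n,\alpha)|\leq\exp O(S)$ when $|\alpha|=O(S)$.
\end{thm}

\begin{proof}
Let $\epsilon=\delta/10$. Choose $y_1\in\{29,31\}$, $y_2\in\{9,11\}$, and a permutation $\varpi$ of $\{1,\dots,r\}$. The torus
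\[|z_1|=e^{-\epsilon y_1},\qquad|z_2|=e^{\epsilon y_2},\qquad|w_a|=e^{\epsilon\varpi(a)/r}\]
lies in the domain of lemma \ref{conv}. We first show that $|Z_n|\leq e^{c_\delta S}$ on it.

Define the \emph{level} of $z_1^iz_2^j$ to be $y_2j-y_1i$. In each of the two sums in \eqref{armleg}, the level is strictly monotone along rows and along columns. Boxes of a given level therefore lie in distinct rows and distinct columns. A partition containing $g$ such boxes has size at least $g(g+1)/2$. So $N_{\lambda,\mu}$ has at most $\sqrt{2|\lambda|}+\sqrt{2|\mu|}$ weights of each level. Also, $N_{\lambda,\lambda}$ has no weight of level zero.

For $a\neq b$, let $t_{ab}$ be the distance from $(\varpi(a)-\varpi(b))/r$ to $\Z$, and let $t_{aa}=1$. Let $x$ be $w_a/w_b$ times a weight of $N_{\lambda^a,\lambda^b}$ of level $m$. Both $\log|x|$ and $\log|\hbar/x|$ have absolute value at least $\epsilon t_{ab}$, and they equal $\pm\epsilon m+O(1)$. By the formula for $\phi$ in \eqref{loc},
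\[\log|\phi(x)|\leq O(1)\,e^{-\epsilon|m|}(1-\log t_{ab}),\]
with constants depending only on $\delta$. For each $a$ we have $-\sum_b\log t_{ab}\leq2\log(r^r/r!)\leq2r$. Summing over $m,a,b$ gives
\[\log|Z_{\tl}|\leq O(r)\sum_a\sqrt{|\lambda^a|}\leq O(r\sqrt{rn})=O(S).\]
There are at most $\exp(\pi\sqrt{2rn/3})$ fixed points, so the bound on $Z_n$ follows.

Now apply Cauchy's inequality on this torus. We may assume that $\sum\kappa_a=0$, since otherwise $\zeta(n,\alpha)=0$. Choosing $\varpi$ to put the $\kappa_a$ in increasing order gives
\[\sum_a\varpi(a)\kappa_a=\frac12\sum_{a<b}|\kappa_a-\kappa_b|\geq\frac{r|\kappa|}{4}.\]
Choosing $y_1,y_2$ according to the signs of $\alpha_1,\alpha_2$ gives
\[y_1\alpha_1-y_2\alpha_2=10(3\alpha_1-\alpha_2)-|\alpha_1|-|\alpha_2|.\]
These two facts yield the stated bound.
\end{proof}

We can now prove the main theorem, in its stronger form.

\begin{thm}\label{lower}
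Fix $0<c<\pi/\sqrt{24}$. There is a constant $C$ such that for all $r\geq C$ and $n_0\geq Cr^3$, there exist $n\in[n_0,Cn_0]$ and $\alpha$ satisfying
\[|\alpha|\leq CS,\qquad|\zeta(n,\alpha)|\geq e^{cS}.\]
\end{thm}

\begin{proof}
Choose $\gamma,\gamma'$ with $c^2/4<\gamma<\gamma'<\pi^2/96$. Then choose $\delta>0$ so small that
\[150\,\delta^2<\pi^2/96-\gamma',\qquad2\delta c_1<2\sqrt\gamma-c,\]
where $c_1$ is the constant of theorem \ref{upper} at $\delta=1$. Let $r$ and $H$ be larger than constants depending only on these choices. Take $k,s,q,\beta$ as constructed in theorem \ref{large}, and put $\delta'=\log|s|$ and $K=r^3/\beta$.

Let
\[b(n,\alpha)=|\zeta(n,\alpha)|\exp\big(-\beta n+\delta'(\alpha_2-3\alpha_1)\big).\]
This is the modulus of a term of $Z$ at $(z_1,z_2,u)=(s^{-3},s,s^{-3})$ and $|w_a|=1$. Interpolating between the bounds of theorem \ref{upper} at $\delta$ and $2\delta$, and using $S^2=K\beta n$, we get a constant $c'$ with
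\begin{equation}\label{terms}
\log b(n,\alpha)\leq c'S-\beta n-\frac{\delta|\alpha|}{40}\leq\frac{c'^2K}{2}-\frac{\beta n}{2}-\frac{\delta|\alpha|}{40}.
\end{equation}
The same estimate holds for every $\beta>0$. So $Z$ converges in the whole unit disc of $q$, and by lemma \ref{finite}, \eqref{mstring} is an identity of meromorphic functions there.

On $C_3$ we have $M'/M=-(s^{-2}+s^{-1}+1+s+s^2)$, so that
\[\Pi=\prod_{a<b}\prod_{j=-2}^2(1-s^jw_b/w_a),\qquad Z^{(1)}=\frac{\theta(s;q)\,\theta(s^2;q)}{(1-s)(1-s^2)}.\]
Thus $\log|\Pi|\leq O(r^2)$ when $|w_a|=1$. At our point $|v|=1$, so \eqref{jacobi} with $d=j=1,2$ gives $\log|Z^{(1)}|\geq-O(1/\beta)$. Since $E_k$ is a Fourier coefficient of $P$, it follows from \eqref{mstring} and theorem \ref{large} that
\[\log\sum_{n,\alpha}b(n,\alpha)\geq\frac{4\pi^2e_r}{\beta}\cdot\frac{H^2}{H^2+256}-150\,\delta^2K-O(r/\beta+r^2)\geq\gamma'K.\]
In the last step we used $4\pi^2e_r/r^3\to\pi^2/96$.

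Next we isolate one term. For fixed $0<\eta<1$, we have $\sum b\leq(\max b)^{1-\eta}\sum b^\eta$. By \eqref{terms},
\[\log\sum b^\eta\leq\eta c'^2K/2+O\big(r+\log(1/\beta)\big).\]
Taking $\eta$ small and then $r$ large, we obtain a pair $(n,\alpha)$ with $\log b(n,\alpha)\geq\gamma K$. For this pair, \eqref{terms} says that
\[\gamma K+\beta n+\delta|\alpha|/40\leq c'S=c'\sqrt{K\beta n}.\]
Hence $|\alpha|\leq40c'S/\delta$, and $(\gamma/c')^2K\leq\beta n\leq c'^2K$. The second statement places $n$ between two fixed positive multiples of $r^3H^2$. Given $n_0\geq Cr^3$, we may therefore choose $H$ so that $n\in[n_0,Cn_0]$, and this $H$ is large if $C$ is.

Finally, $\zeta(n,\alpha)$ is a nonzero integer, so theorem \ref{upper} at $\delta=1$ gives $\alpha_2-3\alpha_1\leq c_1S$. Therefore
\[\log|\zeta(n,\alpha)|\geq\gamma K+\beta n-\delta'(\alpha_2-3\alpha_1)\geq2\sqrt\gamma\,S-2\delta c_1S\geq cS.\qedhere\]
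\end{proof}

\begin{proof}[Proof of theorem A]
By definition,
\[\zeta(n,\alpha)=\sum_p(-1)^p\chi_{r,n}\big(p,\,z_1^{\alpha_1}z_2^{\alpha_2+3(p-rn)}w^\kappa\big).\]
By \eqref{support}, a nonzero term has $-\alpha_2/3\leq p-rn\leq\alpha_1$. So there are at most $|\alpha|+1$ nonzero terms, and each has $|p-rn|\leq|\alpha|$ and degree at most $4|\alpha|$. Apply theorem \ref{lower} with a slightly larger value of $c$, and take the largest term.
\end{proof}

\section{Examples}

We close by checking the main identities in small rank.

\emph{Example.} Let $r=2$. By lemma \ref{finite}, $\nu^1$ is a single column of length at most $2\ell-1$, and on $C_\ell$,
\[E_k=\prod_{j=1}^k\frac{\vartheta\big((j+2)/4+(j-2\ell)\xi\,\big|\,\tau\big)}{\vartheta(j/4+j\xi\,|\,\tau)}.\]
Letting $\xi\to0$ gives $P_1=1+Q_1$ and $P_3=(1+Q_1)(1-Q_1^4)$. So the limit at the meeting point does depend on the curve, and \eqref{mult} cannot be replaced by an equality $P_1=P_3$.

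\emph{Example.} Let $r=3$, and approach $z_1=z_2=u=\ii$ along $C_1$. Then $\Pi=\prod_{a<b}(1+w_b/w_a)$ and $Z^{(1)}=1+2q+\cdots$. The three fixed points of $\cM_{3,1}$ give
\[Z_1=2\sum_a\prod_{b\neq a}\Big(1+\frac{2\ii\,w_aw_b}{w_a^2-w_b^2}\Big)=6+\frac{8w_1w_2w_3}{\prod_{a<b}(w_a+w_b)}.\]
By \eqref{mstring}, the coefficient of $Q_1Q_2$ in $P_1$ must be $2+8q+\cdots$. There is only one chain of size $(1,1)$, and its term is indeed
\[\frac{\vartheta(1/2|\tau)^2}{\vartheta(1/4|\tau)^2}=2+8q+\cdots.\]

\emph{Example.} For $r=4$, the chain $\nu_*$ consists of three single boxes. Its term at $\xi=0$ is $\vartheta(1/2|\tau)^4/\vartheta(1/4|\tau)^4$, which has a pole of order $e_4=1/8$ in $\tq$. For $r=6$ the chain is
\[(1,1),\ (2,1),\ (2,1),\ (2,1),\ (2).\]
The values of $f$ add up to $90$ on $\cN_{\nu_*}$ and to $74$ on $\cD_{\nu_*}$. The pole has order $16/32=e_6$, as lemma \ref{stair} asserts.

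\end{document}
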